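\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand\Sc{\mathcal{S}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A minimum principle for the counting of walks\\ in the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayolle and Raschel located the first singularities of the series counting
small-step walks in the quarter plane that end at the origin, on an axis, or
anywhere. We give a short and self-contained proof of their classification for
all $74$ non-singular models. It comes down to minimizing one function on the
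lattice, and needs no boundary value problem, change of measure or limit
theorem.
\end{abstract}
\noindent\emph{AMS Subject Classification: primary 05A16; secondary 05A15, 60G50}

\section{Introduction}

Fix a set of \emph{small steps} $\Sc\subset\{-1,0,1\}^2\setminus\{(0,0)\}$, and
let $\delta_{i,j}$ be $1$ if $(i,j)\in\Sc$ and $0$ otherwise. A walk with steps
in $\Sc$ is \emph{confined} if it stays in $\Z_+^2$. Write $q(i,j,n)$ for the
number of confined walks of length $n$ from $(0,0)$ to $(i,j)$, and put
\[
  Q(x,y,z)=\sum_{i,j,n\geq0}q(i,j,n)x^iy^jz^n,
  \qquad
  S(x,y)=\sum_{-1\leq i,j\leq1}\delta_{i,j}x^iy^j .
\]
The series $Q(0,0,z)$, $Q(1,0,z)$, $Q(0,1,z)$ and $Q(1,1,z)$ count the walks
ending at the origin, on the horizontal axis, on the vertical axis, and
anywhere. We consider two questions about them.
\begin{enumerate}
\item\label{q:where} Where is their smallest positive singularity? In other
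words, at what exponential rate do their coefficients grow?
\item\label{q:read} How can the answer be read from the drift and the
covariance of the steps?
\end{enumerate}

Bousquet-M\'elou and Mishna \cite{BMM} reduced the study of small steps to $79$
models. We call $\Sc$ \emph{non-singular} if it lies in no closed half-plane
bounded by a line through the origin. This holds for $74$ of the
models.\footnote{A set of small steps lying in such a half-plane also lies in
one bounded by an axis or a diagonal. Seven of these eight half-planes give
trivial or half-plane problems, which are discarded in \cite{BMM}. The eighth,
$i+j\geq0$, gives the five singular models.} For these, Fayolle and Raschel
answered both questions in their main general result
\cite[Proposition 4.4 and Remark 4.9]{FR}. They start from an integral
representation of $Q$, obtained by solving a boundary value problem through
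conformal gluing, and sketch how its singularities arise.

The later proofs are probabilistic. The growth of the coefficients of
$Q(0,0,z)$ follows from the local limit theorem in cones of Denisov and Wachtel
\cite{DW}. For $Q(1,1,z)$, Johnson, Mishna and Yeats \cite{JMY} gave elementary
upper bounds and matched them with the values of \cite{FR}. Garbit and Raschel
\cite{GR1} proved the lower bound, by showing for general cones that the rate is
the minimum of the Laplace transform on the dual cone; see also Duraj \cite{Du}.
The simplest earlier proof we know is the shortened one in
\cite[Section 2]{GR2}. It changes measure at the minimizer, locates the new
drift by the optimality conditions, pushes the walk a distance $\sqrt n$ into
the cone, and applies the functional central limit theorem. Walks ending on an
axis are treated by Melczer and Wilson \cite{MW} for models with a finite group,
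and by the recent limit theorems of Nguyen and Wachtel \cite{NW} for a drift
along that axis.

Our purpose is to answer question \ref{q:where} for the four series at once,
by an elementary argument. We show that the radius of convergence
$R(\xi,\eta)$ of $z\mapsto Q(\xi,\eta,z)$ is $1/\rho(\xi,\eta)$, where
\begin{equation}\label{eq:rho}
  \rho(\xi,\eta)=\min\{S(x,y): x,y>0,\ x\geq\xi,\ y\geq\eta\}.
\end{equation}
For $\xi=\eta=1$ this is the formula of \cite{GR1}; what we contribute is the
proof. The bound $R\geq1/\rho$ is immediate. For the converse, we let the
\emph{starting point} of the walks vary. If $Q(\xi,\eta,z)$ converges, this
gives a positive function on $\Z_+^2$. We multiply it by an explicit weight and
take a lattice point where the product is smallest. The position of that point
supplies $x\geq\xi$ and $y\geq\eta$ with $zS(x,y)\leq1+\varepsilon$.

Two classical ideas lie behind this. The first is that a convergent series of
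walks yields a positive superharmonic function obeying a Harnack inequality, see
\cite[Section 7]{Wo}; for the quadrant, the positive $t$-harmonic functions were
described by Lecouvey and Raschel \cite{LR} by complex analysis. The second is
to create an extremum by a quadratic penalty, as in Omori's maximum principle
\cite{Om} and in the theory of viscosity solutions \cite{CIL}. No result of
these works is used below.

Section \ref{sec:kernel} fixes the notation. Section \ref{sec:simple} recovers
the exact results of \cite{FR} on the simple walk, and is independent of the
rest. Section \ref{sec:general} contains the general proof: question
\ref{q:where} is settled in Sections \ref{sec:reduction}--\ref{sec:radius}, and
question \ref{q:read} in Section \ref{sec:singularities}, where one misplaced
entry of the table in \cite{FR} is corrected. As in \cite{FR}, polynomial
corrections to the growth are obtained for the simple walk only. The
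probabilistic papers above go further in that direction, or treat more general
walks and cones.

\section{The step polynomial and the kernel}\label{sec:kernel}

Throughout, $\Sc$ is non-singular. The function $(u,v)\mapsto S(e^u,e^v)$ is
then strictly convex, because the steps span the plane. It tends to infinity at
infinity, because every direction makes an acute angle with some step. So the
minimum \eqref{eq:rho} is attained, and $S$ has a unique critical point
$(\alpha,\beta)$ in $(0,\infty)^2$, which is its global minimizer.

With the notation of \cite{FR}, define polynomials $a,b,c$ and
$\widetilde a,\widetilde b,\widetilde c$ by
\[
  xyS(x,y)=a(x)y^2+b(x)y+c(x)
          =\widetilde a(y)x^2+\widetilde b(y)x+\widetilde c(y).
\]
They have degree at most $2$ and coefficients in $\{0,1\}$, and
$a,c,\widetilde a,\widetilde c$ are non-zero. The \emph{kernel}
$K(x,y,z)=xy[S(x,y)-1/z]$ has, with respect to $y$, the discriminant
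\[
  d(x,z)=[b(x)-x/z]^2-4a(x)c(x).
\]
Its four roots $x_\ell(z)$ are the \emph{branch points}, where $\infty$ counts
as a root if the degree is less than $4$. For $0<z<1/|\Sc|$, the names $x_2(z)$
and $x_3(z)$ go to the real roots closest to $1$ on the left and on the right.
They are then followed by continuity as $z$ increases. Exchanging the
coordinates defines the $y_\ell(z)$. Besides $1/|\Sc|$, the classification
involves the three numbers
\begin{gather*}
  z_g=\inf\{z>0:y_2(z)=y_3(z)\},\\
  z_Y=\frac1{b(1)+2\sqrt{a(1)c(1)}},\qquad
  z_X=\frac1{\widetilde b(1)+2\sqrt{\widetilde a(1)\widetilde c(1)}}.
\end{gather*}
Finally, the \emph{drift} $(M_x,M_y)$ and the \emph{covariance} $C$ are
\[
  M_x=\sum i\,\delta_{i,j},\qquad M_y=\sum j\,\delta_{i,j},\qquad
  C=\sum ij\,\delta_{i,j}-M_xM_y .
\]

\section{The case of the simple walk}\label{sec:simple}

Here $\Sc=\{\rightarrow,\uparrow,\leftarrow,\downarrow\}$. The next two
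statements gather \cite[Propositions 3.1--3.5]{FR}.

\begin{prop}\label{prop:integrals}
For the simple walk and $0<z<1/4$,
\begin{align*}
  Q(0,0,z)&=\frac1\pi\int_{-1}^1
     \frac{1-2uz-\sqrt{(1-2uz)^2-4z^2}}{z^2}\sqrt{1-u^2}\dd u,\\
  Q(1,0,z)&=\frac1{2\pi}\int_{-1}^1
     \frac{1-2uz-\sqrt{(1-2uz)^2-4z^2}}{z^2}\sqrt{\frac{1+u}{1-u}}\dd u.
\end{align*}
\end{prop}

\begin{prop}\label{prop:asymptotics}
For the simple walk, the following equivalents hold as $n\to\infty$:
\[
  q(0,0,2n)\sim\frac4\pi\frac{16^n}{n^3},\qquad
  \sum_{i\geq0}q(i,0,n)\sim\frac8\pi\frac{4^n}{n^2},\qquad
  \sum_{i,j\geq0}q(i,j,n)\sim\frac4\pi\frac{4^n}{n}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:integrals}]
Let $s_i(\theta)=\frac2\pi\sin\theta\,\sin((i+1)\theta)$. Then
\[
  q(i,j,n)=\int_0^\pi\!\!\int_0^\pi(2\cos\theta+2\cos\psi)^n
           s_i(\theta)s_j(\psi)\dd\theta\dd\psi .
\]
Indeed, the two sides agree for $n=0$, and they obey the same recurrence since
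$s_{-1}=0$ and $2\cos\theta\,s_i=s_{i-1}+s_{i+1}$. For $0\leq x<1$, a geometric
series gives
\[
  w_x(\theta):=\sum_{i\geq0}x^is_i(\theta)
   =\frac2\pi\,\frac{\sin^2\theta}{1-2x\cos\theta+x^2},
  \qquad \int_0^\pi w_x(\theta)\dd\theta=1 .
\]
We have $0\leq w_x\leq2/\pi$, and $w_x\to w_1:=(1+\cos\theta)/\pi$ on $(0,\pi)$
as $x\to1$. Hence, for $\xi,\eta\in[0,1]$,
\begin{equation}\label{eq:moments}
  [z^n]Q(\xi,\eta,z)=\int_0^\pi\!\!\int_0^\pi(2\cos\theta+2\cos\psi)^n
           w_\xi(\theta)w_\eta(\psi)\dd\theta\dd\psi .
\end{equation}
Let $Y=Y(\theta)$ be the root in $(0,1)$ of $z(Y+1/Y)=1-2z\cos\theta$. Then
\[
  \frac{w_0(\psi)}{1-2z\cos\theta-2z\cos\psi}=\frac Yz\,w_Y(\psi).
\]
So multiplying \eqref{eq:moments} by $z^n$ and summing gives
$Q(\xi,0,z)=z^{-1}\int_0^\pi Y(\theta)w_\xi(\theta)\dd\theta$. It remains to
solve for $Y$ and put $u=\cos\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asymptotics}]
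Take $\xi,\eta\in\{0,1\}$ in \eqref{eq:moments}. On the triangle
$\theta+\psi\leq\pi$ we have
$0\leq(\cos\theta+\cos\psi)/2\leq e^{-(\theta^2+\psi^2)/\pi^2}$. After rescaling
both variables by $\sqrt n$, dominated convergence shows that the contribution
of this triangle is equivalent to $4^nI_\xi I_\eta$, where
\[
  I_0=\frac2\pi\int_0^\infty\theta^2e^{-n\theta^2/4}\dd\theta
     =\frac4{\sqrt\pi\,n^{3/2}},\qquad
  I_1=\frac2\pi\int_0^\infty e^{-n\theta^2/4}\dd\theta=\frac2{\sqrt{\pi n}} .
\]
Both $w_0$ and $w_1$ vanish to second order at $\pi$, so the other triangle
contributes $O(4^n/n^3)$. This is negligible unless $\xi=\eta=0$. In that case
the two contributions are equal for even $n$, by symmetry.
\end{proof}

\begin{rem}
The sine formula is the Fourier form of the reflection principle, whose use for
this walk is classical \cite{GKS}. We claim no novelty for this section.
\end{rem}

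\section{First singularities for all non-singular models: a general proof}
\label{sec:general}

We attach three inequalities to a convergent series $Q(\xi,\eta,z)$ in Section
\ref{sec:reduction}, and show in Section \ref{sec:minimum} that they force
$z\leq1/\rho(\xi,\eta)$. The radius of convergence follows in Section
\ref{sec:radius}. Section \ref{sec:singularities} only translates it into the
language of branch points, drift and covariance.

\subsection{Reduction to three inequalities}\label{sec:reduction}

The \emph{diagonal model} $\{\nearrow,\nwarrow,\swarrow,\searrow\}$ visits only
half of the lattice, and we set it aside until Section \ref{sec:radius}. Two
lattice points are \emph{neighbors} if they are at distance $1$.

\begin{lem}\label{lem:neighbors}
If $\Sc$ is not the diagonal model, a confined walk of at most three steps leads
from any point of $\Z_+^2$ to any of its neighbors in $\Z_+^2$.
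\end{lem}

\begin{proof}
It suffices to go from the origin to $(1,0)$ and to $(0,1)$. Indeed, these walks
can be translated, and return walks are obtained by applying the result to
$-\Sc$ and reversing time. We use that $\Sc$ meets every open half-plane bounded
by a line through the origin.

Suppose that $\Sc$ contains $\rightarrow$. If it also contains $\uparrow$ or
$\nwarrow$, we reach $(0,1)$ by $\uparrow$ or by $\rightarrow\,\nwarrow$. If
not, it contains $\nearrow$ and $\leftarrow$ (consider $j>0$ and $j>i$), and we
use $\nearrow\,\leftarrow$. The case where $\Sc$ contains $\uparrow$ is
symmetric.

If $\Sc$ contains neither $\rightarrow$ nor $\uparrow$, it contains $\nearrow$
(consider $i+j>0$). Not being the diagonal model, it contains $\leftarrow$ or
$\downarrow$, say $\leftarrow$. Then $\nearrow\,\leftarrow$ leads to $(0,1)$,
and one of $\nearrow\,\downarrow$ and $\nearrow\,\leftarrow\,\searrow$ leads to
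$(1,0)$ (consider $i>j$).
\end{proof}

\begin{lem}\label{lem:F}
Assume that $\Sc$ is not the diagonal model. Let $\xi,\eta\geq0$ and $z>0$ be
such that $Q(\xi,\eta,z)<\infty$. Then there are a function
$F:\Z_+^2\to(0,\infty)$ and a constant $H$ with
\begin{align}
  &F(i,j)\geq z\textstyle\sum_{k,l}\delta_{k,l}F(i+k,j+l)
     &&\text{for }i,j\geq1,\label{eq:step}\\
  &F(i+1,j)\geq\xi F(i,j),\quad F(i,j+1)\geq\eta F(i,j)
     &&\text{for }i,j\geq0,\label{eq:shift}\\
  &F(p')\leq HF(p)
     &&\text{for neighbors }p,p'.\label{eq:harnack}
\end{align}
\end{lem}

\begin{proof}
Give a walk of length $n$ ending at $(k,l)$ the weight $z^n\xi^k\eta^l$, with
$0^0=1$. Let $F(p)$ be the total weight of the confined walks starting at $p$.
Prefixing a walk of Lemma \ref{lem:neighbors} gives \eqref{eq:harnack} with
$H=\max(1,z^{-3})$. Since $F(0,0)=Q(\xi,\eta,z)\in[1,\infty)$, it follows that
$F$ is finite and positive everywhere. Sorting the non-empty walks by their
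first step gives \eqref{eq:step}. Translating walks one unit to the right, or
upwards, gives \eqref{eq:shift}.
\end{proof}

\subsection{Solution of the inequalities by means of a minimum principle}
\label{sec:minimum}

For $F(i,j)=x^iy^j$, the inequalities \eqref{eq:step} and \eqref{eq:shift} read
$zS(x,y)\leq1$, $x\geq\xi$ and $y\geq\eta$. The heart of the proof is that no
other function allows a larger $z$.

\begin{prop}\label{prop:minimum}
If $F:\Z_+^2\to(0,\infty)$ satisfies \eqref{eq:step}--\eqref{eq:harnack}, then
$z\rho(\xi,\eta)\leq1$.
\end{prop}

\begin{proof}
Fix $t>1$ and an integer $N$ with $t^{N-1}>H$. Put
\[
  \varphi(i)=t^{(i-N)(i-N+1)/2},\qquad\text{so that}\qquad
  \varphi(i-1)/\varphi(i)=t^{N-i},
\]
and let $G(i,j)=F(i,j)\varphi(i)\varphi(j)$. By \eqref{eq:harnack},
$F(i,j)\geq H^{-i-j}F(0,0)$. So $G$ tends to infinity with $i+j$, and attains
its minimum over $\Z_+^2$ at some point $(i,j)$. We have $i\geq1$, because
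$G(1,j)/G(0,j)\leq Ht^{1-N}<1$. Likewise $j\geq1$.

Set $x=t^{N-i}$ and $y=t^{N-j}$. For $k=-1,0,1$, the ratio
$\varphi(i)/\varphi(i+k)$ equals $1/x$, $1$, $x/t$ respectively, and similarly
for $j$ and $y$. By minimality, for $k,l\in\{-1,0,1\}$,
\begin{equation}\label{eq:touch}
  \frac{F(i+k,j+l)}{F(i,j)}
  \geq\frac{\varphi(i)}{\varphi(i+k)}\,\frac{\varphi(j)}{\varphi(j+l)}
  \geq\frac{x^ky^l}{t^2}.
\end{equation}
The first inequality with $(k,l)=(-1,0)$, together with \eqref{eq:shift}, gives
$x\geq F(i,j)/F(i-1,j)\geq\xi$. Likewise $y\geq\eta$. Inserting
\eqref{eq:touch} into \eqref{eq:step}, we get
\[
  t^2\geq zS(x,y)\geq z\rho(\xi,\eta).
\]
Now let $t\to1$.
\end{proof}

\subsection{Computation of the radius of convergence}\label{sec:radius}

\begin{prop}\label{prop:radius}
For every non-singular model and all $\xi,\eta\in[0,1]$, the smallest positive
singularity of $z\mapsto Q(\xi,\eta,z)$ is $R(\xi,\eta)=1/\rho(\xi,\eta)$.
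\end{prop}

\begin{proof}
For positive $x\geq\xi$ and $y\geq\eta$, forgetting the confinement gives
\[
  \sum_{i,j\geq0}q(i,j,n)\xi^i\eta^j\leq\sum_{i,j\geq0}q(i,j,n)x^iy^j
  \leq S(x,y)^n .
\]
Hence $R\geq1/\rho$. Lemma \ref{lem:F} and Proposition \ref{prop:minimum},
applied to every $z\in(0,R)$, give $R\leq1/\rho$, except for the diagonal model.
There $S=(x+1/x)(y+1/y)$, so $\rho=4$. An excursion is a pair of Dyck paths, so
$q(0,0,2n)$ is the square of the $n$th Catalan number, and $R\leq1/4$ again.
Finally, the coefficients are non-negative, so $R$ is a singularity by
Pringsheim's theorem \cite[Theorem IV.6]{FS}.
\end{proof}

\subsection{Singularities of $Q(0,0,z)$, $Q(1,0,z)$, $Q(0,1,z)$, $Q(1,1,z)$}
\label{sec:singularities}

It remains to evaluate $\rho$ at four points. For $x>0$, let
\[
  m(x)=\min_{y>0}S(x,y)=\frac{b(x)+2\sqrt{a(x)c(x)}}{x},
\]
the minimum being attained at $y=\sqrt{c(x)/a(x)}$. By Section
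\ref{sec:kernel}, $m$ is a strictly convex function of $\log x$, tends to
infinity at $0$ and $\infty$, and is smallest at $\alpha$. Note that
$m(1)=1/z_Y$.

We begin with $Q(0,0,z)$, and include the characterizations of $z_g$ given in
\cite[Remark 4.5 and Proposition 4.6]{FR}.

\begin{prop}\label{prop:zg}
We have $R(0,0)=z_g=1/S(\alpha,\beta)$. This is also the smallest $z>0$ at which
each of the following occurs: $x_2(z)=x_3(z)$; $d(\cdot,z)$ has a multiple root;
some $x_\ell$ is singular; some $y_\ell$ is singular; the genus of the curve
$K=0$ drops from $1$ to $0$.
\end{prop}

\begin{proof}
Put $z_*=1/S(\alpha,\beta)=1/m(\alpha)$. By Proposition \ref{prop:radius},
$R(0,0)=z_*$. For $x>0$,
\[
  d(x,z)=x^2\Bigl(\frac1z-m(x)\Bigr)
            \Bigl(\frac1z-m(x)+\frac{4\sqrt{a(x)c(x)}}x\Bigr).
\]
Let $0<z<z_*$. The equation $m(x)=1/z$ has two solutions $x_-<\alpha<x_+$, which
are continuous in $z$ and tend to $\alpha$ as $z\to z_*$. The polynomial $d$ is
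positive on $(x_-,x_+)$ and negative just outside $[x_-,x_+]$. Moreover
$d(-\alpha,z)>0$, because
\[
  |b(-\alpha)+\alpha/z|\geq\alpha/z-b(\alpha)>2\sqrt{a(\alpha)c(\alpha)}
  \geq2\sqrt{|a(-\alpha)c(-\alpha)|}.
\]
So there is a third root in $(-\alpha,x_-)$. There is a fourth in
$(x_+,\infty)$, in $(-\infty,-\alpha)$ or at $\infty$, according as the
coefficient of $x^4$, which does not depend on $z$, is positive, negative or
zero. Thus the branch points are distinct, and the finite ones are analytic, on
$(0,z_*)$.

For $z<1/|\Sc|$ we have $m(1)\leq|\Sc|<1/z$, that is, $x_-<1<x_+$. Hence
$x_-=x_2$ and $x_+=x_3$, and these roots first meet at $z_*$. They are singular
there, since $m'(x_2)\,x_2'=-1/z^2$ and $m'(\alpha)=0$. The curve $K=0$ is
birational to $w^2=d(x,z)$, which has genus $1$ when the four roots are
distinct, and only rational components otherwise. Exchanging the coordinates
gives the statements on the $y_\ell$, and in particular $z_g=z_*$.
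\end{proof}

\begin{coro}\label{coro:order}
The numbers $z_g,z_X,z_Y$ are algebraic, and $z_X,z_Y\in[1/|\Sc|,z_g]$. We have
$z_Y=1/|\Sc|$ if and only if $M_y=0$; $z_X=1/|\Sc|$ if and only if $M_x=0$; and
$z_g=1/|\Sc|$ if and only if $M_x=M_y=0$.
\end{coro}

\begin{proof}
The discriminant of the quartic $d(\cdot,z)$ is a non-zero integer polynomial in
$1/z$ that vanishes at $z_g$, while $z_X$ and $z_Y$ are explicit. The numbers
$1/z_Y$, $1/z_X$ and $1/z_g$ are the minima of $S$ on $\{x=1\}$, on $\{y=1\}$
and on $(0,\infty)^2$. The rest follows by convexity, since $S(1,1)=|\Sc|$ and
$\nabla S(1,1)=(M_x,M_y)$.
\end{proof}

We turn to the three other series.

\begin{prop}\label{prop:axis}
Let $\sigma=M_x$ if $M_x\neq0$, and $\sigma=-M_yC$ if $M_x=0$. Then
$R(1,0)=z_Y$ if $\sigma\geq0$, and $R(1,0)=z_g$ if $\sigma\leq0$. The same holds
for $R(0,1)$ and $z_X$, with $M_x$ and $M_y$ exchanged.
\end{prop}

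\begin{prop}\label{prop:total}
If $M_x\geq0$ and $M_y\geq0$, then $R(1,1)=1/|\Sc|$. Otherwise
$R(1,1)=\min\{R(1,0),R(0,1)\}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:axis}]
By convexity, $\rho(1,0)=\min_{x\geq1}m(x)$ equals $m(1)=1/z_Y$ if
$m'(1)\geq0$, and $m(\alpha)=1/z_g$ if $m'(1)\leq0$. So we must show that
$\sgn m'(1)=\sgn\sigma$. Put $r=\sqrt{c(1)/a(1)}$ and
$e_j=\delta_{1,j}-\delta_{-1,j}\in\{-1,0,1\}$. As $\partial_yS(1,r)=0$,
\[
  m'(1)=\partial_xS(1,r)=e_1r+e_0+e_{-1}/r,
  \qquad\text{while}\qquad M_x=e_1+e_0+e_{-1}.
\]

Let $M_x\neq0$. The claim is clear unless two of the $e_j$ have opposite signs.
In that case all three are non-zero, and two have the sign of $M_x$. From
$e_{\pm1}\neq0$ we get $a(1),c(1)\in\{1,2\}$, so $r\in\{1/\sqrt2,1,\sqrt2\}$.
Each of $r,1,1/r$ is then smaller than the sum of the other two, and $m'(1)$ has
the sign of $M_x$.

Let $M_x=0$. Then $m'(1)=(r-1)(e_1-e_{-1}/r)$. The first factor has the sign of
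$c(1)-a(1)=-M_y$. Since $|e_1+e_{-1}|=|e_0|\leq1$, we have $e_1e_{-1}\leq0$, so
the second factor has the sign of $e_1-e_{-1}=C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:total}]
By convexity, $S$ attains its minimum over $[1,\infty)^2$ at $(1,1)$ if and only
if $M_x,M_y\geq0$. Otherwise the minimizer has a coordinate larger than $1$, say
$y>1$. It is then a local, hence global, minimizer over $\{x\geq1,\ y>0\}$, so
$\rho(1,1)=\rho(1,0)$. Since $\rho(1,1)\geq\rho(0,1)$ by definition, we obtain
$\rho(1,1)=\max\{\rho(1,0),\rho(0,1)\}$.
\end{proof}

\begin{rem}[Conclusion]
For all $74$ non-singular models, the first positive singularity of $Q(0,0,z)$
is $z_g$. Corollary \ref{coro:order} and Propositions \ref{prop:axis} and
\ref{prop:total} give those of the other three series as follows.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
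Drift & $Q(1,0,z)$ & $Q(0,1,z)$ & $Q(1,1,z)$\\
\hline\hline
$(+,+)$ & $z_Y$ & $z_X$ & $1/|\Sc|$\\ \hline
$(+,0)$ & $z_Y=1/|\Sc|$ & $z_g$ if $C\geq0$, $z_X$ if $C\leq0$ & $1/|\Sc|$\\ \hline
$(0,+)$ & $z_g$ if $C\geq0$, $z_Y$ if $C\leq0$ & $z_X=1/|\Sc|$ & $1/|\Sc|$\\ \hline
$(0,0)$ & \multicolumn{3}{c|}{$z_g=z_X=z_Y=1/|\Sc|$}\\ \hline
$(+,-)$ & $z_Y$ & $z_g$ & $z_Y$\\ \hline
$(-,+)$ & $z_g$ & $z_X$ & $z_X$\\ \hline
$(0,-)$ & $z_g$ if $C\leq0$, $z_Y$ if $C\geq0$ & $z_g$
        & $z_g$ if $C\leq0$, $z_Y$ if $C\geq0$\\ \hline
$(-,0)$ & $z_g$ & $z_g$ if $C\leq0$, $z_X$ if $C\geq0$
        & $z_g$ if $C\leq0$, $z_X$ if $C\geq0$\\ \hline
$(-,-)$ & $z_g$ & $z_g$ & $z_g$\\ \hline
\end{tabular}
\end{center}
This is the table of \cite[Remark 4.9]{FR}, up to one misprint. For the drift
$(0,-)$ and $C\geq0$, the entry for $Q(1,1,z)$ is placed there under $z_X$,
whereas symmetry with the row $(-,0)$ already requires $z_Y$. For instance,
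$\{\rightarrow,\uparrow,\downarrow,\swarrow\}$ has $z_X=1/4$, but at most
$S(1,\sqrt2)^n=(1+2\sqrt2)^n=z_Y^{-n}$ confined walks of length $n$ from the
origin.
\end{rem}

\end{document}
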